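\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\vt}{\vartheta}

\title{A Uniform and Rate-Optimal Bootstrap for Quantile Mediation\\ with One or Many Mediators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adaptive bootstrap of Chen et al.\ (2024) approximates the sampling law of an estimated quantile natural indirect effect in a Gaussian copula structural equation model. Its consistency theorem concerns one mediator, gives no rate, and near the double null needs local parameters that cannot be estimated. We prove a finite-sample replacement. Consider $q$ mediators, $n$ observations and path coefficients $\alpha,\beta$, with $q/n$ bounded away from one. A bootstrap without tuning parameters has expected Kolmogorov error of order at most $(q+n\|\alpha\|^2+n\|\beta\|^2)^{-1/2}$, uniformly over the parameter space. All margins are estimated, no sparsity is assumed, and the order is minimax optimal. Uniform consistency holds whenever $q$ and $n-q$ both diverge. For a single mediator, appending noise mediators gives a uniformly consistent bootstrap, at a cost in precision that may grow arbitrarily slowly. This exchange of precision for calibration is optimal among all estimators. By contrast, the adaptive bootstrap test has asymptotic size one.

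\medskip\noindent\emph{Some key words:} Berry--Esseen bound; Composite null hypothesis; Gaussian copula; Minimax lower bound; Multiple mediators.
\end{abstract}

\section{Introduction}

An exposure may act on the tail of an outcome differently from how it acts on the centre. It is then useful to measure mediation on the scale of quantiles. Chen et al.\ (2024) did so in the generalized structural equation model (SEM) of Hao et al.\ (2023), which joins parametric margins by a Gaussian copula. They obtained the quantile natural indirect effect (qNIE) in closed form and showed that its estimator changes both its rate and its limit law at the double null, where both path coefficients vanish. Their main result, Theorem 3 of that paper, is the consistency of an adaptive bootstrap that detects this point by a pretest, following He et al.\ (2024).

That theorem leaves three questions open. The first is uniformity. Within distance $O(n^{-1/2})$ of the double null, the bootstrap statistic must be supplied with the true local parameters, and in practice they are set to zero. The second is dimension: only one mediator is allowed, and Chen et al.\ list joint quantile analysis of a set of mediators as a problem for further work. The third is accuracy: no bound on the bootstrap error is given, nor a benchmark for how small it could be.

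Other work answers parts of these questions. For one mediator, van Garderen \& van Giersbergen (2020), Miles \& Chambaz (2021) and Hillier et al.\ (2024) construct similar or nearly similar tests that a product is zero. In fixed dimension, Bei \& Navjeevan (2026) show that no regular estimator exists at a point of degeneracy, and give uniformly valid intervals that may be conservative. For linear models with many mediators, Lin et al.\ (2023) give a test under sparsity of the outcome coefficients. Lahiry et al.\ (2026) remove sparsity when $q$ is proportional to $n$, and allow $q>n$. They assume a known error covariance and coefficient vectors whose norms have positive limits.

We answer the three questions together. Our procedure is a parametric bootstrap in which the fitted dependence on the mediators is first deflated, as in an adjusted $R^2$. Let $\alpha,\beta\in\mathbb R^q$ be the two vectors of path coefficients. When $q/n$ is bounded away from one, Theorem~\ref{th:boot} bounds the expected Kolmogorov error by
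\[
C\,(q+n\|\alpha\|^2+n\|\beta\|^2)^{-1/2}.
\]
Theorem~\ref{th:lower} gives a matching lower bound. It also shows that if \emph{any} estimator has error of size $a/n$ at the double null, then every estimate of its sampling law has worst-case error at least $c/a$. Corollary~\ref{co:pad} attains this bound, in particular in the single-mediator model of Chen et al.

Several ingredients have precedents. Normal approximation of a linear term plus a quadratic form of growing rank is used by Cattaneo et al.\ (2018) for regression with many covariates, and by Liao \& Shi (2020) to remove the degeneracy of a model selection test. Shrinking an overestimated signal before resampling appears in Wang \& Kaffo (2016) and Menzel (2021). Dai et al.\ (2024) add noise to avoid a degenerate limit. Two-point lower bounds for estimating sampling distributions are developed by Leeb \& P\"otscher (2006). The main technical task here is to control $q+2$ estimated nonlinear margins sharply enough that nothing is lost in the rate.

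Section~\ref{s:model} defines the effect and its estimator. Section~\ref{s:boot} presents the bootstrap and its error bound, and Section~\ref{s:lower} the lower bounds. Section~\ref{s:end} discusses the scope of the results. The proofs are in the Appendix.

\section{Quantile Mediation Effect of a Set of Mediators}\label{s:model}

\subsection{Model and estimand}

Let $S$ be an exposure, $M=(M_1,\ldots,M_q)\T$ the mediators, $Y$ an outcome and $X$ the confounders. The latent variables satisfy
\begin{equation}\label{eq:sem}
Z_M=\alpha Z_S+\varepsilon_M,\qquad Z_Y=\gamma Z_S+\beta\T Z_M+\varepsilon_Y .
\end{equation}
Here $Z_S,\varepsilon_M,\varepsilon_Y$ are centred normal, independent of each other and of $X$. The covariance of $\varepsilon_M$ is unknown, and each coordinate of $(Z_S,Z_M,Z_Y)$ has variance one. Given $X=x$, we observe $Y=h_Y(Z_Y)$, where $h_Y(w)=Q_{Y\mid X}\{\Phi(w)\mid x\}$, and likewise $S$ and each $M_j$. The margins are continuous and parametric. We write $\vt$ for the marginal parameters of $S$ and $Y$, and $\theta$ for the full parameter. For $q=1$ this is the model of Chen et al.\ (2024), with rescaled coefficients.

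Potential outcomes are defined by intervening in \eqref{eq:sem}, so sequential ignorability holds for the mediators as a block. Fix $\tau\in(0,1)$, a confounder value $x$, and exposure levels $s\ne s'$ interior to the support. The joint qNIE is
\[
\Psi=Q_{Y(s',M(s'))\mid X}(\tau\mid x)-Q_{Y(s',M(s))\mid X}(\tau\mid x).
\]
Put $\rho=\alpha\T\beta$, $\eta=\gamma+\rho$ and $v=(1-\eta^2)^{1/2}$. Define
\[
W=\begin{pmatrix}Z_S\\ (Z_Y-\eta Z_S)/v\end{pmatrix}\sim\mathcal N(0,I_2),\qquad K=\var\{\E(W\mid Z_M)\}.
\]
The $2\times2$ matrix $K$ measures how much of the exposure and outcome the mediators explain. It vanishes exactly at the double null $\alpha=\beta=0$.

\begin{proposition}\label{pr:form}
Let $z_s=\Phi^{-1}\{F_{S\mid X}(s\mid x)\}$ and $\Delta=\eta z_{s'}+v\Phi^{-1}(\tau)$. Then
\begin{equation}\label{eq:psi}
\Psi=h_Y(\Delta)-h_Y\{\Delta-\rho(z_{s'}-z_s)\},\qquad \rho=\frac{vK_{12}}{1-K_{11}}.
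\end{equation}
\end{proposition}

The first identity is the vector version of Theorem 1 of Chen et al. The second shows that $\Psi=\Psi(K,\eta,\vt)$ depends on a fixed number of parameters, however large $q$ is. When $h_Y$ is smooth,
\begin{equation}\label{eq:g}
\Psi=K_{12}\,g(K,\eta,\vt),\qquad
g=\frac{v(z_{s'}-z_s)}{1-K_{11}}\int_0^1h_Y'\{\Delta-t\rho(z_{s'}-z_s)\}\,dt .
\end{equation}

\subsection{Estimation}

We observe $n\ge q+2$ independent units and condition throughout on their confounders $x_1,\ldots,x_n$. Fit each margin by maximum likelihood and compute the estimated normal scores $\wh Z_S,\wh Z_Y\in\mathbb R^n$ and $\wh Z_M\in\mathbb R^{n\times q}$. A mediator with a known margin may be entered through its true scores.

Let $\wh P$ be the orthogonal projection onto the columns of $\wh Z_M$. If they are linearly dependent, enlarge their span to dimension $q$ by any rule based on $\wh Z_M$. Let $\wh O$ be the $n\times2$ orthonormal matrix obtained from $(\wh Z_S,\wh Z_Y)$ by the Gram--Schmidt procedure, and set
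\[
\wh\eta=\frac{\wh Z_S\T\wh Z_Y}{\|\wh Z_S\|\,\|\wh Z_Y\|},\qquad
\wh K=\wh O\T\wh P\wh O,\qquad \wh\Psi=\Psi(\wh K,\wh\eta,\wh\vt).
\]
Equivalently, fit \eqref{eq:sem} by least squares to the scores, rescaled to mean square one, and put $\wh\rho=\wh\alpha\T\wh\beta$ in \eqref{eq:psi}. This is the two-stage scheme of Chen et al., with least squares replacing the copula likelihood at the second stage. Undefined quantities may be assigned arbitrary values. Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm.

\section{Deflated Bootstrap}\label{s:boot}

\subsection{Formulation}

Fix constants $c_0\in(0,1/2)$ and $C_0<\infty$.

\begin{condition}[Regular margins]\label{c:marg}
Each estimated margin belongs to one of finitely many families, indexed by $t$ in a compact box. The density $f(\cdot\mid x;t)$ is positive on an interval of support that does not depend on $t$. The map $h(w;x,t)=Q\{\Phi(w)\mid x;t\}$ is three times continuously differentiable in $(w,t)$, with $\partial_wh>0$. Put
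\[
\zeta_i(w;t,t')=\Phi^{-1}[F\{h(w;x_i,t)\mid x_i;t'\}],\qquad
l_i(w;t,t')=\log f\{h(w;x_i,t)\mid x_i;t'\}.
\]
(i) These functions and their derivatives up to order three are continuous and bounded by $C_0\exp(C_0|w|)$.

\noindent(ii) For $Z\sim\mathcal N(0,1)$ and all $t,t'$, we have $n^{-1}\sum_i\E\{l_i(Z;t,t)-l_i(Z;t,t')\}\ge c_0\|t-t'\|^2$.
\end{condition}

\begin{condition}[Parameter space]\label{c:par}
Each marginal parameter is at distance at least $c_0$ from the boundary of its box. Moreover $|\eta|\le1-c_0$, the eigenvalues of $K$ are at most $1-c_0$, and those of $R=\var(Z_M)$ lie in $[c_0,1/c_0]$.
\end{condition}

Condition~\ref{c:marg} covers the normal, exponential and gamma regressions used by Chen et al., given bounded confounders and a well-conditioned design. In these families the derivatives in (i) grow only polynomially. Write $\Theta$ for the set of parameters in Condition~\ref{c:par}. It places no lower bound on either path. On $\Theta$, the trace of $K$ is between two constant multiples of $\|\alpha\|^2+\|\beta\|^2$.

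Constants $c,C>0$ may depend on $c_0$, $C_0$, the marginal families and $(\tau,s,s',x)$. When we assume $q\le\kappa_0n$ with $\kappa_0<1$, they may also depend on $\kappa_0$. They never depend on $n$, $q$, $\theta$ or the design. Define
\[
N=n-q,\qquad\kappa=q/n,\qquad\Lambda=q+n\tr K,\qquad r_n=\{\Lambda/(nN)\}^{1/2},
\]
\[
d_n=\Lambda^{-1/2}+N^{-1/2}+\min\{nN^{-3/2},(N/n)^{1/4}\}.
\]
Since $\Lambda\le3n$,
\begin{equation}\label{eq:dn}
d_n\le C\Lambda^{-1/2}\quad\text{if }q\le\kappa_0n,\qquad\qquad d_n\le\Lambda^{-1/2}+2N^{-1/10}\quad\text{always}.
\end{equation}
Let $G_\theta$ be the distribution function of $\wh\Psi-\Psi$.

\begin{theorem}\label{th:be}
Under Conditions \ref{c:marg} and \ref{c:par} there is $\sigma_n=\sigma_n(K,\eta,\vt)\in[cr_n,Cr_n]$, given in \eqref{eq:sigma}, such that
\[
\sup_t|G_\theta(t)-\Phi(t/\sigma_n)|\le Cd_n.
\]
If $\Lambda=o(n)$, then $\sigma_n^2\sim g(0,\eta,\vt)^2\Lambda/n^2$.
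\end{theorem}

Thus a single quantity, $\Lambda$, interpolates between the rates $n^{-1}$ and $n^{-1/2}$ found by Chen et al. The estimator is nearly normal if either path is strong, and also if there are many mediators, whatever their strength.

\subsection{The bootstrap and its error}

The matrix $\wh K$ overstates $K$, because it is centred near $\kappa I+(1-\kappa)K$. At the double null with $q\to\infty$ and $q=o(n)$, resampling from $\wh K$ would raise $\Lambda$ from $q$ to about $3q$, and so triple the variance. We therefore use
\[
K^\circ=\frac{\wh K-\kappa I}{1-\kappa},\qquad\wt K=(K^\circ)_+,
\]
where $(\cdot)_+$ replaces negative eigenvalues by zero. The rank of $\wt K$ is at most $q$, so $\wt K=\Pi\Pi\T$ for some $2\times q$ matrix $\Pi$. One bootstrap replicate is generated as follows.
\begin{enumerate}
\item For $i=1,\ldots,n$, draw $Z^*_{M,i}\sim\mathcal N(0,I_q)$ and then $W_i^*\sim\mathcal N(\Pi Z^*_{M,i},I_2-\wt K)$.
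\item Transform $W^*_{i1}$ and $\wh\eta W^*_{i1}+(1-\wh\eta^2)^{1/2}W^*_{i2}$ into $S_i^*$ and $Y_i^*$ by the fitted margins at $x_i$.
\item Refit these two margins and compute $\wh\Psi^*$, using $Z_M^*$ as the mediator scores.
\end{enumerate}
Let $\wh G$ be the distribution function of $\wh\Psi^*-\Psi(\wt K,\wh\eta,\wh\vt)$ given the data. Our main result is the following.

\begin{theorem}\label{th:boot}
Under Condition \ref{c:marg}, for all $1\le q\le n-2$ and all $\theta\in\Theta$,
\[
\E_\theta\|\wh G-G_\theta\|_\infty\le Cd_n .
\]
In particular:

(i) if $q\le\kappa_0n$, the expected error is at most $C(q+n\|\alpha\|^2+n\|\beta\|^2)^{-1/2}$;

(ii) if $q\to\infty$ and $n-q\to\infty$, at any rates, then $\sup_{\theta\in\Theta}\E_\theta\|\wh G-G_\theta\|_\infty\to0$.
\end{theorem}

No pretest, threshold or local parameter is used. Part (ii) includes the double null, every sequence approaching it, and nulls at which nonzero paths cancel. For $q=1$, part (i) gives consistency along every sequence with $n(\alpha^2+\beta^2)\to\infty$, however slowly.

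\subsection{Tests and confidence intervals}

For a nominal level $\omega\in(0,1)$, let
\[
\mathcal I_\omega=[\wh\Psi-\wh G^{-1}(1-\omega/2),\ \wh\Psi-\wh G^{-1}(\omega/2)],
\]
and reject $H_0\colon\Psi=0$ when $0\notin\mathcal I_\omega$.

\begin{corollary}\label{co:ci}
Under Conditions \ref{c:marg} and \ref{c:par}, $|\pr_\theta(\Psi\in\mathcal I_\omega)-(1-\omega)|\le C_\omega d_n$, where $C_\omega$ may also depend on $\omega$.
\end{corollary}

Hence, for $q\le\kappa_0n$, the rejection probability is $\omega+O(q^{-1/2})$ uniformly over the composite null.

\subsection{One or a few mediators}

Uniform consistency can also be obtained when $q$ is small. Choose an integer $q'$ with $q\le q'\le n/2$, and append to $\wh Z_M$ a further $q'-q$ columns of independent standard normal variables. These are mediators with zero path coefficients, so they leave $\Psi$ unchanged. Let $\wh\Psi_{q'}$ and $\wh G_{q'}$ be the resulting estimator and bootstrap distribution. Let $G_{\theta,q'}$ be the distribution function of $\wh\Psi_{q'}-\Psi$, including the added randomness.

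\begin{corollary}\label{co:pad}
Under Condition \ref{c:marg},
\[
\sup_{\theta\in\Theta}\E_\theta\|\wh G_{q'}-G_{\theta,q'}\|_\infty\le C/\sqrt{q'},
\]
and the corresponding interval has coverage error at most $C_\omega/\sqrt{q'}$. Moreover, $\wh\Psi_{q'}-\wh\Psi=O_p(\sqrt{q'}/n)$ uniformly over $\Theta$.
\end{corollary}

Take $q=1$ and let $q'\to\infty$ with $q'=o(n)$. The bootstrap is then consistent uniformly over $\Theta$ in the single-mediator model of Chen et al. At each fixed $(\alpha,\beta)\ne(0,0)$ the estimator is unchanged to first order. At the double null its error is of order $\sqrt{q'}/n$ rather than $1/n$. The next section shows that this loss is necessary.

\section{Limits of Bootstrap Calibration}\label{s:lower}

Fix a double null $\theta_0\in\Theta$ with $R=I$. In this section $\check G$ is any distribution function computed from the data, possibly with randomization.

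\begin{theorem}\label{th:lower}
Assume Condition \ref{c:marg}. There are $c,c_1>0$ such that the following hold for all sufficiently large $n$.

(i) Let $1\le a\le c_1n^{1/2}$, and let $\check\Psi$ be any estimator, possibly randomized, with $\pr_{\theta_0}(|\check\Psi|\le a/n)\ge0.9$. Then every $\check G$ satisfies
\[
\sup_{\theta\in\Theta}\E_\theta\sup_t\big|\check G(t)-\pr_\theta(\check\Psi-\Psi\le t)\big|\ge c/a .
\]

(ii) If $q\le\kappa_0n$ and $q\le\lambda\le q+n/16$, then
\[
\inf_{\check G}\ \sup_{\theta\in\Theta:\ \Lambda\ge\lambda}\E_\theta\|\check G-G_\theta\|_\infty\ge c\lambda^{-1/2}.
\]
\end{theorem}

Part (ii) matches Theorem~\ref{th:boot}. With $\lambda=q$, it shows that the minimax error for estimating the law of $\wh\Psi-\Psi$ is of exact order $q^{-1/2}$.

Part (i) gives a quantitative form of the nonexistence of regular estimators (Bei \& Navjeevan, 2026). No estimator converging at rate $1/n$ at the double null admits a uniformly consistent bootstrap. For $Cq^{1/2}\le a\le c_1n^{1/2}$, Corollary~\ref{co:pad} with $q'$ a small multiple of $a^2$ attains the order $1/a$.

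For fixed $q$, one might ask only that the bootstrap be consistent at the double null itself, as a pretest achieves. This requirement is incompatible with control of the size.

\begin{proposition}\label{pr:size}
Assume Condition \ref{c:marg} and fix $q$ and $\omega$. Suppose that $\|\check G-G_{\theta_0}\|_\infty\to0$ in probability under $\theta_0$. Then
\[
\sup_{\theta\in\Theta:\ \Psi=0}\pr_\theta\big(\wh\Psi\notin[\check G^{-1}(\omega/2),\check G^{-1}(1-\omega/2)]\big)\to1 .
\]
The adaptive bootstrap test of Chen et al.\ (2024), under their conditions and with their estimator, likewise has asymptotic size one.
\end{proposition}

This does not contradict their pointwise theorem. It is an instance of the gap between pointwise and uniform validity studied by Andrews \& Guggenberger (2010).

\section{Concluding Remarks}\label{s:end}

For $q/n$ bounded away from one, we have determined up to constants how accurately the sampling law of the estimated qNIE can be learned, and shown that a deflated bootstrap attains this accuracy. For fixed $q$, we have determined the best possible exchange between that accuracy and precision at the double null.

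The results have limits. Our smoothness and moment conditions on the margins are stronger than those of Chen et al., and the bootstrap relies on the fitted copula model. The procedure of Corollary~\ref{co:pad} is randomized. When $q/n\to1$ we prove uniform consistency but do not claim that the rate is sharp. We do not treat $q\ge n$ or a growing number of confounders, and we have not evaluated the constants numerically.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{pr:form}}

The latent score of $Y(s',M(s))$ is $\gamma z_{s'}+\rho z_s+\beta\T\varepsilon_M+\varepsilon_Y$. It is normal with variance $\var(Z_Y\mid Z_S)=v^2$, and quantiles commute with the increasing map $h_Y$. This gives the first identity.

Put $\Omega=\var(W\mid Z_M)=I-K$. Given $Z_M$, the slope of $Z_Y=\eta W_1+vW_2$ on $Z_S=W_1$ is $\gamma=\eta+v\Omega_{12}/\Omega_{11}$. This gives the second identity.\qed

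\subsection{Notation and tools}

Put $k=\tr K$. Write $W_i=U_i+\xi_i$, where
\[
U_i=\E(W_i\mid Z_{M,i})=K^{1/2}f_i,\qquad\xi_i=\Omega^{1/2}e_i.
\]
Here $f_i$ is standard normal on the range of $K$, and $e_i\sim\mathcal N(0,I_2)$ is independent of the mediators. From now on $W,U,\xi,e,Z_M$ denote the matrices with these rows, and $\nabla$ is the gradient in $e$ unless stated otherwise.

Let $A=(\wh P-\kappa I)/N$. It is a function of $Z_M$ and hence independent of $e$. Direct calculation gives
\begin{equation}\label{eq:basic}
\tr A=0,\quad\|A\|^2=\frac\kappa N,\quad\|A\|_{\rm op}\le\frac1N\le r_nd_n,\quad
\frac{r_n^2}3\le\frac kn+\frac\kappa N\le r_n^2\le\frac3N .
\end{equation}
For the inequality $1/N\le r_nd_n$, use $(Nr_n)^{-2}=n/(N\Lambda)\le1/\Lambda+1/N$.

For a random quantity $X$, write $X=O(a)$ if its $L^m$ norm is at most $C_ma$ for every $m<\infty$. Write $X=O_*(a)$ if $\|X\|\le aV$, where $V=V(Z_M,e)$ is locally Lipschitz in $e$, $V=O(1)$ and $\|\nabla V\|=O(1)$. Both kinds of bound can be added and multiplied. They coincide for functions of $Z_M$.

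Call a function of $(f_i,e_i)$ \emph{tame} if it is locally Lipschitz in $e_i$, and it and its gradient in $e_i$ are bounded by $C\exp\{C(\|f_i\|+\|e_i\|)\}$. An average over $i$ of tame functions is $O_*(1)$. After centring it is $O_*(n^{-1/2})$: the moments follow from the Marcinkiewicz--Zygmund inequality, and the gradient bound is immediate.

We use five standard facts. In the first three, $Z$ is a standard normal vector of any dimension, $2\le m<\infty$, and $C_m$ depends only on $m$.
\begin{itemize}
\item[(G1)] $\|\phi(Z)-\E\phi(Z)\|_{L^m}\le C_m\|\nabla\phi(Z)\|_{L^m}$ (Pisier, 1986).
\item[(G2)] For a vector field $u$, $\|\langle Z,u\rangle-\operatorname{div}u\|_{L^m}\le C_m(\|u\|_{L^m}+\|\nabla u\|_{L^m})$, with the Frobenius norm on $\nabla u$. This is Meyer's inequality (Nualart, 2006, \S1.5).
\item[(G3)] $\mathrm{cov}\{\phi(Z),\chi(Z)\}=\E\langle u(Z),\nabla\chi(Z)\rangle$, where $u(z)=\int_0^1\E\nabla\phi\{tz+(1-t^2)^{1/2}Z\}\,dt$ (see Chatterjee, 2009).
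\item[(G4)] For any random variable $X$, $\sup_t|\pr(X\le t)-\Phi(t)|\le\sup_\phi|\E\{\phi'(X)-X\phi(X)\}|$. The supremum is over continuously differentiable $\phi$ with $|\phi|,|\phi'|\le2$. This is Stein's bound (see Nourdin \& Peccati, 2009).
\item[(G5)] The least singular value of an $n\times q$ standard normal matrix is below $n^{1/2}-q^{1/2}-t$ with probability at most $\exp(-t^2/2)$ (Davidson \& Szarek, 2001).
\end{itemize}

\subsection{The estimated margins}

\begin{lemma}\label{le:marg}
(i) For any estimated margin with true parameter $t$ and latent scores $Z_i$,
\[
\wh t-t=n^{-1}\sum_i\psi_i(Z_i)+O_*(n^{-1}),
\]
where $\psi_i(w)=\mathcal J^{-1}\partial_{t'}l_i(w;t,t)$ is centred and $\mathcal J=-n^{-1}\sum_i\E\,\partial_{t'}^2l_i(Z_i;t,t)\succeq2c_0I$.

(ii) For every fixed $u\in\mathbb R^q$ with $u\T Ru\le1$, $\|(I-\wh P)Z_Mu\|=O(1)$.
\end{lemma}

\begin{proof}
(i) Let $\mathcal L(t')=n^{-1}\sum_il_i(Z_i;t,t')$ and $V=n^{1/2}\sup_{t'}\|\partial_{t'}(\mathcal L-\E\mathcal L)\|$. Sobolev's embedding on the box and the Marcinkiewicz--Zygmund inequality give $V=O(1)$. Also $\|\nabla V\|^2\le Cn^{-1}\sum_i\exp(C|Z_i|)$, so $V=O_*(1)$. Since $\mathcal L(\wh t)\ge\mathcal L(t)$, Condition~\ref{c:marg}(ii) yields
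\[
c_0\|\wh t-t\|\le Vn^{-1/2}.
\]
The same condition gives the bound on $\mathcal J$. Each $\psi_i$ is centred because $\E l_i(Z_i;t,\cdot)$ is maximal at $t$.

If $\|\wh t-t\|<c_0$, the score equation holds, and its second-order Taylor expansion proves the claim. Otherwise $Vn^{-1/2}\ge c_0^2$, and the remainder is at most $CVn^{-1/2}\le CV^2/n$.

(ii) It suffices to bound $(\wh Z_M-Z_M)u$, and we have $\|u\|\le C$. By (i), entry $(i,j)$ of $\wh Z_M-Z_M$ is $\dot\zeta_{ij}\T\bar\psi_j+O(n^{-1})$. Here $\dot\zeta_{ij}$ is $\partial_{t'}\zeta_i$ for mediator $j$ at the true parameter, and $\bar\psi_j=O(n^{-1/2})$ is the average in (i). Both are zero for a known margin. Coordinate $i$ of $(\wh Z_M-Z_M)u$ is therefore
\[
X_i+O(q^{1/2}/n),\qquad X_i=\sum_ju_j\dot\zeta_{ij}\T\bar\psi_j .
\]
Independence of the rows gives $\E X_i=O(q^{1/2}/n)$. The derivative of $X_i$ in entry $(i',j)$ of $Z_M$ is $u_jO(n^{-1})$ for $i'\ne i$, and $u_jO(n^{-1/2})$ for $i'=i$. Its gradient in $Z_M$ is thus $O(n^{-1/2})$. Since $\|R\|_{\rm op}\le C$, (G1) gives $X_i=O(n^{-1/2})$. Summing squares over $i$ completes the proof.
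\end{proof}

The next lemma controls the interaction between the fitted margins of $S$ and $Y$ and the projection.

\begin{lemma}\label{le:bil}
If row $i$ of the $n\times2$ matrix $J$ is a tame function $J_i$ of $(f_i,e_i)$, then $J\T Ae=O_*(n^{1/2}r_nd_n)$.
\end{lemma}

\begin{proof}
Each entry has the form $X=\langle e,AJ\rangle$ for another such $J$. Its gradient in $e_i$ is $(AJ)_i+(\nabla J_i)\T(Ae)_i$. Each row of $A$ has norm at most $1/N$, so $(Ae)_i=O(1/N)$ and $\|\nabla X\|=O(n^{1/2}/N)$. Similarly, $\|AJ\|$ and $\|\nabla(AJ)\|$ are $O(n^{1/2}/N)$. Applying (G2) given $Z_M$,
\[
X=\sum_iA_{ii}\operatorname{div}J_i+O(n^{1/2}/N).
\]
By \eqref{eq:basic}, it remains to show that the sum is $O(n^{1/2}r_nd_n)$.

Suppose first that $N\ge n^{5/7}$, so that $d_n\ge nN^{-3/2}$. Let $P$ be the projection onto the columns of the standard normal matrix $Z=Z_MR^{-1/2}$, whose least singular value is $s_{\min}$. The two projections have equal rank, so
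\[
\|\wh P-P\|^2=2\|(I-\wh P)P\|^2\le2\|(I-\wh P)Z\|^2/s_{\min}^2 .
\]
Lemma~\ref{le:marg}(ii) gives $\|(I-\wh P)Z\|^2=O(q)$. By (G5), $s_{\min}\ge N/(4n^{1/2})$ except with probability at most $\exp(-n^{3/7}/32)$. As $\|\wh P-P\|^2\le2n$ always, we obtain $\|\wh P-P\|=O(n/N)$.

Each $P_{ii}$ has the beta$(q/2,N/2)$ law, so $P_{ii}-\kappa=O(n^{-1/2})$. Hence $(\sum_iA_{ii}^2)^{1/2}=O(n/N^2)$. Now $n/N^2\le2r_nd_n$: for $q\le n/2$ use \eqref{eq:basic}, and for $q>n/2$ use $r_n\ge(2N)^{-1/2}$. The Cauchy--Schwarz inequality finishes this case.

Suppose next that $N<n^{5/7}$. Then $r_n\ge cN^{-1/2}$ and $d_n\ge(N/n)^{1/4}$. We have $A_{ii}=1/n-w_i/N$, where the numbers $w_i=1-\wh P_{ii}\in[0,1]$ sum to $N$. H\"older's inequality gives
\[
\sum_iw_i|\operatorname{div}J_i|\le N^{3/4}\Big(\sum_i|\operatorname{div}J_i|^4\Big)^{1/4}.
\]
The required sum is therefore $O\{(n/N)^{1/4}\}=O(n^{1/2}r_nd_n)$.
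\end{proof}

\subsection{Expansion of the estimator}

Let $B$ be the symmetric matrix for which the differential of $\Psi$ in $K$ is $\tr(B\,dK)$. By \eqref{eq:psi},
\[
B_{22}=0,\qquad B_{12}=\frac{v(z_{s'}-z_s)\,h_Y'\{\Delta-\rho(z_{s'}-z_s)\}}{2(1-K_{11})}.
\]
By compactness, $|B_{12}|$ and $|g|$ are bounded away from zero. Thus both $B$ and $B^{-1}$ are bounded. From now on $\psi_i(W_i)$ stacks the functions of Lemma~\ref{le:marg} for $S$ and $Y$.

\begin{lemma}\label{le:exp}
There is an event $\mathcal A$ with $\pr(\mathcal A^c)\le CN^{-1/2}$ on which $K^\circ-K=O_*(r_n)$, $(\wh\eta-\eta,\wh\vt-\vt)=O_*(n^{-1/2})$, and
\begin{equation}\label{eq:exp}
\wh\Psi-\Psi=\frac1n\sum_i\ell_i+\tr(B\xi\T A\xi)+O_*(r_nd_n),
\end{equation}
where
\[
\ell_i=\tr\{B(W_iW_i\T-\xi_i\xi_i\T-K)\}+\varphi_i(W_i),\qquad\varphi_i=\sum_{j\le j'}K_{jj'}\varphi_{i,jj'} .
\]
Each $\varphi_{i,jj'}(w)$ is a linear combination of the entries of $ww\T-I$ and $\psi_i(w)$. The coefficients do not depend on $q$ and are bounded Lipschitz functions of $(K,\eta,\vt)$.
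\end{lemma}

\begin{proof}
Put $\delta=\wh\vt-\vt$ and $\wh W=(\wh Z_S,(\wh Z_Y-\eta\wh Z_S)/v)=W+D$. Taylor expansion gives
\[
D=\sum_j\delta_jJ_j+D',\qquad\|D\|=O_*(1),\qquad\|D'\|=O_*(n^{-1/2}),
\]
where row $i$ of $J_j$ is a tame function of $W_i$. Define
\[
T=\wh W\T\wh W/n,\qquad H=\wh W\T A\wh W,\qquad\bar J_j=\E(J_j\T W)/n .
\]
Then
\begin{equation}\label{eq:T}
T-I=n^{-1}\sum_i(W_iW_i\T-I)+\sum_j\delta_j(\bar J_j+\bar J_j\T)+O_*(n^{-1}).
\end{equation}

To expand $H$, note that $AU=U/n-U^\perp/N$ with $U^\perp=(I-\wh P)U$. By Lemma~\ref{le:marg}(ii), $U^\perp=O_*(1)$. It is independent of $e$, so also $\xi\T U^\perp=O_*(1)$. Therefore
\[
W\T AW=(W\T W-\xi\T\xi)/n+\xi\T A\xi+O_*(1/N).
\]
The terms $D\T AD$ and $(D')\T AW$ are $O_*(1/N)$, because $\|A\|_{\rm op}\le1/N$. Since $\E(U_i\mid W_i)=KW_i$, we have $\E(J_j\T U)/n=\bar J_jK$. Lemma~\ref{le:bil} then gives
\[
J_j\T AW=J_j\T U/n-J_j\T U^\perp/N+J_j\T A\xi=\bar J_jK+O_*(n^{1/2}r_nd_n).
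\]
Combining these bounds,
\begin{equation}\label{eq:H}
H-K=\frac1n\sum_i(W_iW_i\T-\xi_i\xi_i\T-K)+\xi\T A\xi+\sum_j\delta_j(\bar J_jK+K\bar J_j\T)+O_*(r_nd_n).
\end{equation}
The first term is $k^{1/2}$ times a centred average of tame functions. The second is a conditionally centred Gaussian quadratic form, and is $O_*(\|A\|)$. The third is $O_*(kn^{-1/2})$. As $d_n\le3$, it follows that $H-K=O_*(r_n)$.

Let $\mathcal A$ be the event that $\|T-I\|+\|H-K\|+\|\delta\|$ is below a sufficiently small constant. Markov's inequality gives the stated probability.

Let $T=LL\T$ be the Cholesky factorization. Then $\wh O=n^{-1/2}\wh W(L^{-1})\T$, so $K^\circ=L^{-1}H(L^{-1})\T$. Write $L_1$ for the lower triangle of $T-I$ with its diagonal halved. On $\mathcal A$,
\begin{equation}\label{eq:K}
K^\circ=H-L_1K-KL_1\T+O_*(r_nn^{-1/2}+n^{-1}).
\end{equation}
Also $\wh\eta$ is a smooth function of $(T,\eta)$ that equals $\eta$ at $T=I$.

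The ratio $K_{12}/(1-K_{11})$ is the same for $\wh K$ and $K^\circ$, so $\wh\Psi=\Psi(K^\circ,\wh\eta,\wh\vt)$. Expand this to first order. On $\mathcal A$ the remainder is $O_*(r_n^2+n^{-1})=O_*(r_nd_n)$. By \eqref{eq:g}, the derivatives in $\eta$ and $\vt$ carry the factor $K_{12}$. Substituting \eqref{eq:T}--\eqref{eq:K} and Lemma~\ref{le:marg}(i) gives \eqref{eq:exp}. The coefficients are polynomials in $B$, $\bar J_j$, and first derivatives of $g$ and of the function defining $\wh\eta$. They are bounded and Lipschitz by Condition~\ref{c:marg}.
\end{proof}

\subsection{Proof of Theorem \ref{th:be}}

Define
\begin{equation}\label{eq:sigma}
\sigma_n^2=\frac1{n^2}\sum_i\E\ell_i^2+\frac{2\kappa}N\tr\{(B\Omega)^2\}.
\end{equation}
The next lemma uses Stein's method with Gaussian integration by parts, as in Chatterjee (2009) and Nourdin \& Peccati (2009). The differentiable bound in the definition of $O_*$ lets us absorb the remainder without a logarithmic loss.

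\begin{lemma}\label{le:stein}
We have $cr_n\le\sigma_n\le Cr_n$. If a random variable $X$ has the expansion on the right of \eqref{eq:exp} outside an event of probability at most $Cd_n$, then $\sup_t|\pr(X\le t)-\Phi(t/\sigma_n)|\le Cd_n$.
\end{lemma}

\begin{proof}
Put $\ell_i^0=\ell_i-\E(\ell_i\mid f_i)$ and $B_0=\Omega^{1/2}B\Omega^{1/2}$. The leading part of \eqref{eq:exp} is $X_1+X_2$, where
\[
X_1=n^{-1}\sum_i\E(\ell_i\mid f_i),\qquad X_2=n^{-1}\sum_i\ell_i^0+\langle e,AeB_0\rangle .
\]
Set $\sigma_0^2=n^{-2}\sum_i\E(\ell_i^0)^2+2(\kappa/N)\|B_0\|^2$, so that $\sigma_n^2=\sigma_0^2+\var(X_1)$.

\emph{Step 1: the variances.} Since $\ell_i=O(k^{1/2})$, we have $\sigma_n\le Cr_n$. For the lower bound, observe that $\ell_i$ is a function of $W_i$ minus $\xi_i\T B\xi_i$. The degree-two Hermite component of that function is $W_i\T B'W_i-\tr B'$ for some symmetric $B'$. The degree-two component of $\ell_i^0$ is therefore the centred version of $2U_i\T B'\xi_i+\xi_i\T(B'-B)\xi_i$. These two terms are orthogonal. Using $\Omega\succeq c_0I$, $K\preceq I$ and the bound on $B^{-1}$,
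\[
\E(\ell_i^0)^2\ge c(\|K^{1/2}B'\|^2+\|B'-B\|^2)\ge c\|K^{1/2}B\|^2\ge ck .
\]
With \eqref{eq:basic}, this gives $\sigma_n\ge\sigma_0\ge cr_n$.

\emph{Step 2: integration by parts.} Let $u_i^0$ be the vector field in (G3) for $\ell_i$, viewed as a function of $e_i$. Both $u_i^0$ and $\nabla\ell_i$ are $k^{1/2}$ times tame functions. Collect them as the rows of matrices $u^0$ and $\nabla\ell$, and put $u=u^0/n+AeB_0=O(r_n)$. Since $\tr A=0$,
\begin{equation}\label{eq:ibp}
\E(X_2\chi\mid Z_M)=\E(\langle u,\nabla\chi\rangle\mid Z_M)
\end{equation}
for every bounded, locally Lipschitz $\chi$ with square-integrable gradient. Let
\[
\Gamma=\langle u,\nabla X_2\rangle
=n^{-2}\sum_i\langle u_i^0,\nabla\ell_i\rangle+2\|AeB_0\|^2+n^{-1}\langle2u^0+\nabla\ell,AeB_0\rangle .
\]
The first term has mean $n^{-2}\sum_i\E(\ell_i^0)^2$ and fluctuation $O(kn^{-3/2})$. The second has conditional mean $2(\kappa/N)\|B_0\|^2$ and fluctuation $O(\|A^2\|)=O(r_n/N)$. The third is $O\{(k/n)^{1/2}r_nd_n\}$ by Lemma~\ref{le:bil}. Hence
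\[
\Gamma=\sigma_0^2+O(r_n^2d_n).
\]

\emph{Step 3: the remainder.} Outside the exceptional event, $X$ lies between $X_1+X_2^-$ and $X_1+X_2^+$. Here $X_2^\pm=X_2\pm r_nd_nV$, with $V$ as in the definition of $O_*$. Apply (G4) to $X_2^\pm/\sigma_0$ given $Z_M$, and use \eqref{eq:ibp} with $\chi=\phi(X_2^\pm/\sigma_0)$. This yields
\[
\sup_t|\pr(X_2^\pm\le t\mid Z_M)-\Phi(t/\sigma_0)|
\le C\,\E\Big(\frac{|\Gamma-\sigma_0^2|}{r_n^2}+d_nV+\frac{d_n\|u\|\,\|\nabla V\|}{r_n}\ \Big|\ Z_M\Big).
\]
The right side has expectation at most $Cd_n$. Since $X_1$ is a function of $Z_M$,
\[
\pr(X_1+X_2^\pm\le t)=\E\,\Phi\{(t-X_1)/\sigma_0\}+O(d_n)
\]
uniformly in $t$.

Finally, $X_1$ is a sum of $n$ independent centred terms, each $O(k^{1/2}/n)$. Replace them one at a time by normal variables with the same variances. By Taylor's theorem the expectation changes by at most $Cn(k^{1/2}/n)^3/\sigma_0^3\le Cn^{-1/2}$, and it becomes $\Phi(t/\sigma_n)$.
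\end{proof}

Lemmas \ref{le:exp} and \ref{le:stein} prove the bound in Theorem~\ref{th:be}. Gaussian moment formulae and $\E(\xi_i\mid W_i)=\Omega W_i$ give
\begin{equation}\label{eq:var}
\E\ell_i^2=2\tr(B^2)-2\tr\{(B\Omega)^2\}+2\E\{\varphi_i(W_i)W_i\T(B-\Omega B\Omega)W_i\}+\E\varphi_i(W_i)^2 .
\end{equation}
Put $g_0=g(0,\eta,\vt)$. Then $B^2=g_0^2I/4+O(k)$, so \eqref{eq:var} equals $4\tr(B^2K)+O(k^2)=g_0^2k+O(k^2)$. Also $2\tr\{(B\Omega)^2\}=g_0^2+O(k)$. Inserting these in \eqref{eq:sigma} proves the last assertion.\qed

\subsection{Proofs of Theorem \ref{th:boot} and its corollaries}

\begin{proof}[Proof of Theorem \ref{th:boot}]
We first bound the sensitivity of $\sigma_n^2$ to its arguments. With $K$ fixed, a change of size $t$ in $(\eta,\vt)$ changes $\ell_i$ by $O(k^{1/2}t)$ and $B$ by $O(t)$. It therefore changes $\sigma_n^2$ by at most $Cr_n^2t$. With $(\eta,\vt)$ fixed, \eqref{eq:var} is Lipschitz in $K$, because the law of $W_i$ does not depend on $K$.

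On $\mathcal A$, the bootstrap model satisfies Condition~\ref{c:par} with $c_0/2$ in place of $c_0$. Hence $\wt\sigma_n=\sigma_n(\wt K,\wh\eta,\wh\vt)$ obeys
\[
|\wt\sigma_n^2-\sigma_n^2|\le Cr_n^2(|\wh\eta-\eta|+\|\wh\vt-\vt\|)+C\|\wt K-K\|/N .
\]
The map $(\cdot)_+$ is the projection onto the convex cone of positive semidefinite matrices, which contains $K$. Thus $\|\wt K-K\|\le\|K^\circ-K\|=O_*(r_n)$. By \eqref{eq:basic},
\begin{equation}\label{eq:ratio}
\wt\sigma_n^2/\sigma_n^2-1=O_*(d_n)\quad\text{on }\mathcal A .
\end{equation}

Let $\wt\Lambda=q+n\tr\wt K$. On $\mathcal A$, $\wt\Lambda/\Lambda-1=O(nr_n/\Lambda)$, and $nr_n/\Lambda=(Nr_n)^{-1}\le d_n$. So the event $\mathcal A'=\mathcal A\cap\{\wt\Lambda\ge\Lambda/2\}$ has probability at least $1-Cd_n$. On $\mathcal A'$, Theorem~\ref{th:be} applied to the bootstrap model gives
\begin{equation}\label{eq:bootbe}
\sup_t|\wh G(t)-\Phi(t/\wt\sigma_n)|\le Cd_n .
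\end{equation}
Since $\sup_t|\Phi(t/\wt\sigma_n)-\Phi(t/\sigma_n)|\le C|\wt\sigma_n^2/\sigma_n^2-1|$, the bound follows from \eqref{eq:ratio}, \eqref{eq:bootbe} and Theorem~\ref{th:be}. Parts (i) and (ii) follow from \eqref{eq:dn}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:ci}]
We may assume that $d_n$ is small in terms of $\omega$. For $p\in\{\omega/2,1-\omega/2\}$, \eqref{eq:ratio} and \eqref{eq:bootbe} give $\wh G^{-1}(p)=\sigma_n\Phi^{-1}(p)+O_*(r_nd_n)$ on $\mathcal A'$. Lemma~\ref{le:stein} therefore applies to $\wh\Psi-\Psi-\wh G^{-1}(p)+\sigma_n\Phi^{-1}(p)$. It gives $\pr\{\wh\Psi-\Psi\le\wh G^{-1}(p)\}=p+O(d_n)$, and the same with strict inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:pad}]
The enlarged model satisfies both conditions and has the same $K$, $\eta$, $\vt$, $U$ and $\xi$. The first two claims follow from Theorem~\ref{th:boot} and Corollary~\ref{co:ci}. The expansions \eqref{eq:exp} of the two estimators have identical terms $\ell_i$. Their quadratic terms are $O(\sqrt{q'}/n)$, and their remainders are $O(1/n)$ because $q'\le n/2$.
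\end{proof}

\subsection{Proofs of the lower bounds}

Keep $\eta$ and all margins as in $\theta_0$. For $b\in\mathbb R^2$ with $\|b\|^2\le1/2$, consider the submodel
\[
Z_{M,i}\sim\mathcal N(0,I_q),\qquad W_i\mid Z_{M,i}\sim\mathcal N(bZ_{M,i1},I_2-bb\T).
\]
It lies in $\Theta$ and has $K=bb\T$. By \eqref{eq:g}, its effect satisfies $|\Psi_b|\ge g_{\min}|b_1b_2|$ for a constant $g_{\min}>0$, and vanishes when $b_2=0$.

The Kullback--Leibler divergence between the samples at $b$ and $b'$ is at most $Cn\|b-b'\|^2$. By Pinsker's inequality, there is $c_2>0$ such that their total variation distance is at most $1/2$ whenever $\|b-b'\|\le c_2n^{-1/2}$. Call such points neighbours.

\begin{proof}[Proof of Theorem \ref{th:lower}]
Fix $b_0\in[0,1/4]$. Let $G_b$ be the distribution function of the error of the estimator under consideration. Let $\mathcal R$ be the supremum of $\E_b\|\check G-G_b\|_\infty$ over points with $b_1\ge b_0$. For neighbours $b,b'$ in this set, integrate
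\[
\|G_b-G_{b'}\|_\infty\le\|\check G-G_b\|_\infty+\|\check G-G_{b'}\|_\infty
\]
against the minimum of the two sample densities. This gives $\|G_b-G_{b'}\|_\infty\le4\mathcal R$. Chaining along a segment, any two points of the set satisfy
\begin{equation}\label{eq:chain}
\|G_b-G_{b'}\|_\infty\le4\mathcal R\,(1+n^{1/2}\|b-b'\|/c_2).
\end{equation}

Suppose that $\pr(|\check\Psi|\le a/n)\ge0.9$ at $(b_0,0)$. Put
\[
b_1=b_0+\frac{3a}{g_{\min}c_2n^{1/2}},\qquad b_2=c_2n^{-1/2}.
\]
If $c_1$ is small and $n$ is large, the neighbours $(b_1,0)$ and $(b_1,b_2)$ belong to the submodel. Their effects differ by at least $3a/n$, so the two events $\{|\check\Psi-\Psi_b|\le a/n\}$ are disjoint. Their probabilities, each under its own parameter, sum to at most $3/2$.

At one of the two points, therefore, $G_b$ gives mass at most $3/4$ to $[-a/n,a/n]$. There $\|G_b-G_{(b_0,0)}\|_\infty\ge0.075$. By \eqref{eq:chain}, $\mathcal R\ge c/a$. Taking $b_0=0$ proves (i).

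For (ii), take $b_0^2=(\lambda-q)/n\le1/16$, so that $\Lambda\ge\lambda$ whenever $b_1\ge b_0$. At $(b_0,0)$, Lemma~\ref{le:exp} gives $\pr(|\wh\Psi|\le a/n)\ge0.9$ with $a=C\lambda^{1/2}$. If $a\le c_1n^{1/2}$, the preceding argument proves the claim.

Otherwise $\lambda\ge cn$, and we compute $\sigma_n$ on the line $b_2=0$, where $K=\operatorname{diag}(k,0)$. By \eqref{eq:K}, the leading term of $K^\circ_{12}$ is $H_{12}-kT_{12}$. By \eqref{eq:T} and \eqref{eq:H}, the coefficient of $\delta_j$ in it is $-k(\bar J_j)_{12}$. This is zero, because the first column of $J_j$ depends only on $Z_S$. Hence $\ell_i=gW_{i2}(U_{i1}-kW_{i1})$ with $g=g_0/(1-k)$, and
\[
\sigma_n^2=\frac{g_0^2}{1-k}\Big(\frac kn+\frac\kappa N\Big).
\]
This increases by a factor of at least $5/4$ from $(b_0,0)$ to $(1/2,0)$. At both points $d_n=O(n^{-1/2})$, so Theorem~\ref{th:be} shows that the two error laws are at Kolmogorov distance at least $c$. Now \eqref{eq:chain} gives $\mathcal R\ge cn^{-1/2}\ge c\lambda^{-1/2}$.
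\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:size}]
Under $\theta_0$, $n\wh\Psi$ is tight by Lemma~\ref{le:exp}. Consistency of $\check G$ therefore gives a constant $t$ such that both critical values lie in $[-t/n,t/n]$ with probability tending to one.

For fixed $\mu>0$, the null sequence $b=(\mu n^{-1/2},0)$ is contiguous to $\theta_0$, because the submodel is a smooth Gaussian family. The critical values thus obey the same bound along it. There $\Lambda=q+\mu^2$, and Theorem~\ref{th:be} gives
\[
\pr(|\wh\Psi|\le t/n)\le C(1+t)/\mu .
\]
Letting $n\to\infty$ and then $\mu\to\infty$ proves the first claim.

For the test of Chen et al.\ (2024), their Theorems 2 and 3 at the double null bound the critical values in the same way. Along the same sequence, their Theorem 2(ii) gives a limit for $n$ times the estimator that is a fixed nonzero multiple of $(Z_1+\mu)Z_2$, with $Z_1,Z_2$ nondegenerate normal variables. Its absolute value tends to infinity in probability as $\mu\to\infty$, and the same conclusion follows.
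\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andrews, D. W. K. \& Guggenberger, P. (2010). Asymptotic size and a problem with subsampling and with the $m$ out of $n$ bootstrap. \emph{Economet. Theory} 26, 426--68.

Bei, X. \& Navjeevan, M. (2026). Inference under first-order degeneracy. arXiv:2602.07377.

Cattaneo, M. D., Jansson, M. \& Newey, W. K. (2018). Alternative asymptotics and the partially linear model with many regressors. \emph{Economet. Theory} 34, 277--301.

Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Prob. Theory Rel. Fields} 143, 1--40.

Chen, C., He, Y., Wang, H. J., Xu, G. \& Song, P. X.-K. (2024). Quantile mediation analytics. arXiv:2412.15401.

Dai, B., Shen, X. \& Pan, W. (2024). Significance tests of feature relevance for a black-box learner. \emph{IEEE Trans. Neural Netw. Learn. Syst.} 35, 1898--911.

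Davidson, K. R. \& Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~1, 317--66. North-Holland.

Hao, W., Chen, C. \& Song, P. X.-K. (2023). A class of directed acyclic graphs with mixed data types in mediation analysis. Preprint.

He, Y., Song, P. X.-K. \& Xu, G. (2024). Adaptive bootstrap tests for composite null hypotheses in the mediation pathway analysis. \emph{J. R. Statist. Soc.} B 86, 411--34.

Hillier, G., van Garderen, K. J. \& van Giersbergen, N. (2024). Improved tests for mediation. arXiv:2403.02144.

Lahiry, S., Mukherjee, R. \& Sur, P. (2026). Inference in high-dimensional linear mediation models. arXiv:2611.25864.

Leeb, H. \& P\"otscher, B. M. (2006). Performance limits for estimators of the risk or distribution of shrinkage-type estimators, and some general lower risk-bound results. \emph{Economet. Theory} 22, 69--97.

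Liao, Z. \& Shi, X. (2020). A nondegenerate Vuong test and post selection confidence intervals for semi/nonparametric models. \emph{Quant. Econ.} 11, 983--1017.

Lin, Y., Guo, Z., Sun, B. \& Lin, Z. (2023). Testing high-dimensional mediation effect with arbitrary exposure-mediator coefficients. arXiv:2310.05539.

Menzel, K. (2021). Bootstrap with cluster-dependence in two or more dimensions. \emph{Econometrica} 89, 2143--88.

Miles, C. H. \& Chambaz, A. (2021). Optimal tests of the composite null hypothesis arising in mediation analysis. arXiv:2107.07575.

Nourdin, I. \& Peccati, G. (2009). Stein's method on Wiener chaos. \emph{Prob. Theory Rel. Fields} 145, 75--118.

Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, 167--241. Springer.

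van Garderen, K. J. \& van Giersbergen, N. (2020). A nearly similar powerful test for mediation. arXiv:2012.11342.

Wang, W. \& Kaffo, M. (2016). Bootstrap inference for instrumental variable models with many weak instruments. \emph{J. Economet.} 192, 231--68.

\endgroup
\end{document}
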